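\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cmll,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SIAM}{\textsf{SIAM}}
\newcommand{\SMEYLL}{\textsf{SMEYLL}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\val}{\mathrm{val}}

\begin{document}
\title{Deadlock-Freeness in Open and Infinite\\ Multitoken Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dal Lago, Faggian, Valiron and Yoshimizu proved that their multitoken
machine for linear logic with fixpoints and synchronization can only halt
in a final state, provided that the modality $?$ is absent from the
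conclusions of the net. We strengthen this to a statement about every
token of every fair run, finite or not: a token fails to reach its
destination exactly when it depends on an infinite chain of nested
recursive calls. The result holds under a strictly weaker correctness
criterion, and for arbitrary conclusions once the environment answers the
requests it receives. The proof uses no rewriting. It also yields a direct
combinatorial proof that surface reduction terminates in the absence of
fixpoints.
\end{abstract}

\section{Introduction}
If a thread of a higher-order program waits forever, what is it waiting
for? Can logic answer this question even when the program is open, or when
some other part of it never stops?

Token machines~\cite{DR99}, the operational form of the Geometry of
Interaction~\cite{Gir89}, make these questions precise. In the \SIAM{} of
Dal Lago, Faggian, Valiron and Yoshimizu~\cite{DFVY15}, many tokens travel
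in a proof net with exponentials and fixpoints, called a \SMEYLL{} net.
They wait for one another at synchronization nodes and at the doors of
conditionals. The main theorem of that paper~\cite[Theorem~13]{DFVY15}
says that, on a net whose conclusions are free of $?$, every terminating
run ends in a final state.

Each of its three hypotheses has a cost. The ban on $?$, described there
as a real limit, excludes the call-by-name translation of every open term
and of every function. The restriction to terminating runs makes the
theorem silent about the whole net as soon as one part diverges. Finally,
correctness forbids even those cycles which no information can go around.
In this paper we remove the first two hypotheses and weaken the third.

\subsection*{Contributions}
\begin{itemize}
\item \emph{An Exact Account of Waiting.} Circular waiting never occurs.
In a fair run, a token is delivered if and only if it does not depend on
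an infinite recursion which the run actually performs
(Theorem~\ref{main}). For the nets covered by the theorem
of~\cite{DFVY15}, this concerns the very same machine.
\item \emph{Arbitrary Conclusions.} We let the environment answer the
requests which reach a $?$ in a conclusion. Some such change is forced:
no choice of initial tokens which depends only on the conclusions can
work (Section~\ref{examples}).
\item \emph{A Weaker Criterion.} We only forbid switching cycles which
respect the directions in which tokens can travel.
\item \emph{A Direct Termination Argument.} The machine diverges if and
only if it performs an infinite recursion. It follows that surface
reduction terminates on all nets without fixpoints
(Corollary~\ref{surface}). The lack of a direct combinatorial proof of
this fact is pointed out in~\cite[footnote~1]{DFVY15}.
\end{itemize}

\subsection*{Related Work}
The link between switching acyclicity and deadlocks goes back to
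Asperti~\cite{Asp95}. Sync nodes were introduced in the multiplicative
setting~\cite{DFHY14}. After~\cite{DFVY15}, deadlock-freeness was carried
over to machines with probabilistic and quantum
memory~\cite{DFVY17,Yos16}, still as a property of terminal states.
Chardonnet, Dal Lago, Hoshino and Pistone~\cite{CDHP26} recently
characterized by types the absence of deadlocks in a compiling token
machine, for a linear calculus without recursion. To our knowledge, none
of these works determines the fate of the tokens of an infinite run.
In process calculi, properties of that kind are known as
lock-freedom~\cite{Kob02}.

Castellan and Clairambault relate a multitoken machine for open terms of
a concurrent language to concurrent games~\cite{CC23}, where visible
strategies compose without deadlocks~\cite{CC24}. Their results concern
terms and strategies, rather than graphs subject to a correctness
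criterion. Our justifiers and our reactive environment are borrowed from
game semantics~\cite{HO00}.

The other ingredients also have a history. One-way atoms appear in the
multiplicative criterion of Simmons and Kissinger~\cite{SK24}. Building a
switching path from a three-valued labelling is the classical proof that
nets denote cliques~\cite{Gir87,Ret97}; Pagani~\cite{Pag12} relates a
directed acyclicity condition to finiteness spaces. Our labels resemble
Melli\`es' payoffs~\cite{Mel05} and, in the termination argument, winning
conditions on infinite plays~\cite{AJ94}. What we add is a labelling of
the positions of the machine which can be followed down through boxes and
recursive calls, and the progress argument built on it.

\section{On Waiting, Recursion and the Environment}\label{examples}
Three examples explain the form of our theorem.

First, take a binary sync node whose first premiss comes from a $\one$
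node, and whose second conclusion is fed back into its second premiss.
The token of the $\one$ node is blocked. Put any divergent net next to
this structure. Now no run terminates, so deadlock-freeness in the sense
of~\cite{DFVY15} holds vacuously, although the token is still deadlocked.
A useful statement must speak of individual tokens.

It cannot say that they all arrive. Consider a Y-box containing an axiom
$1,\bot$ with a dereliction on $\bot$. Cut its conclusion $!1$ against the
dereliction of a second such axiom, and synchronize the remaining edge $1$
with a $\one$ node. This net is correct, yet the token of the $\one$ node
waits forever. It waits for the result of the first call of the box, which
waits for the second call, and so on. We will show that dependence on such
a chain is the only way to fail.

Finally, consider two nets with conclusions $?\bot,1,1$. The first consists
of a weakening and two $\one$ nodes. In the second, an axiom $\bot,1$ has a
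dereliction on $\bot$, and its edge $1$ is synchronized with a $\one$ node.
Any token initially placed on $?\bot$ gets stuck in the first net. If none
is placed, the second net deadlocks. The nets differ in that only the
second sends a dereliction token to its conclusion. Our environment
therefore supplies an input under a $?$ when it is asked for it.

\section{Oriented Nets and the Open Machine}
This section has three parts.
\paragraph*{Nets} We recall the structures of~\cite{DFVY15} and relax
their correctness criterion.
\paragraph*{The Machine} We present the \SIAM{} through the prerequisites
of its positions, and add the environment.
\paragraph*{Correctness and Causality} We show that prerequisites are
acyclic, and that a computation without infinite recursion is finite. The
main theorem follows by applying both facts to the part of the computation
on which one token depends.

\subsection{Nets}
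\subsubsection{Formulas}
Formulas are given by
\[
A::=1\mid\bot\mid X\mid X^\perp\mid A\otimes A\mid A\parr A
\mid{!A}\mid{?A},
\]
with the usual negation. The symbols $1,X,?$ have direction $\down$
(downward), and $\bot,X^\perp,!$ have direction $\up$ (upward). A formula
is \emph{positive} if it is built from $1$ and $\otimes$.

\subsubsection{Structures}
A \emph{structure} is a finite graph with edges typed by formulas. Each
edge is a conclusion of one node (its upper end) and a premiss of at most
one node (its lower end). The edges which are not premisses are the
conclusions of the structure. There are the usual nodes $\mathsf{ax}$,
$\mathsf{cut}$, $\otimes$, $\parr$, $\one$, $?d$, $?w$ and binary $?c$. A
\emph{sync} node has premisses $e_1,\dots,e_n$ and conclusions
$f_1,\dots,f_n$, where $e_i$ and $f_i$ have the same positive type.
\emph{Boxes} are nodes without premisses to which structures, their
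\emph{contents}, are inductively attached:
\begin{itemize}
\item a $!$-box has conclusions $!A,?\Gamma$, and its content has
conclusions $A,?\Gamma$;
\item a Y-box has conclusions $!A,?\Gamma$, and its content has
conclusions $A,?A^\perp,?\Gamma$;
\item a $\bot$-box has conclusions $\bot,\Gamma$, and one or more
contents, each with conclusions $\Gamma$.
\end{itemize}
The first conclusion of a box is \emph{principal}; those in $?\Gamma$ or
$\Gamma$ are \emph{auxiliary}. The first two kinds of boxes are
\emph{exponential}. In their contents, we write $a$ for the conclusion $A$
and, for a Y-box, $z$ for the conclusion $?A^\perp$. Allowing several
contents covers the multi-$\bot$-boxes of~\cite{DFVY15}.

\subsubsection{Correctness}
\begin{definition}
An \emph{oriented cycle} is a simple cycle, together with a sense of
travel, such that (i) it never uses both premisses of a $\parr$ or $?c$
node, and (ii) whenever it travels along an edge in direction $d$, the
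type of that edge contains a symbol of direction $d$. An \emph{oriented
net} is a structure without oriented cycles, whose box contents are
oriented nets.
\end{definition}
An oriented cycle crosses a sync node from a premiss to a conclusion, so
it is a cyclic switching path in the sense of~\cite{DFVY15}. Hence every
\SMEYLL{} net is an oriented net. The converse fails. For instance, two
auxiliary conclusions of type $1$ of the same $\bot$-box may now enter the
same sync node.

\subsection{The Open \SIAM}
Fix a structure $R$.

\subsubsection{Copies}
\emph{Signatures} $\sigma$ and \emph{names} $\tau$ are given by
\[
\sigma::=*\mid l(\sigma)\mid r(\sigma)\mid\lceil\tau,\sigma\rceil,
\qquad \tau::=\sigma\mid y(\sigma,\tau).
\]
\emph{Copies} form a tree, whose root is a copy of $R$. A copy $c$ of a
structure $S$ has the following children:
\begin{itemize}
\item for each exponential box $b$ of $S$ and each $\sigma$, a copy
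$c[b,\sigma]$ of its content;
\item for each $\bot$-box $b$ of $S$, a copy $c[b]$ of one of its contents;
\item if $c=c_0[b,\tau]$ with $b$ a Y-box, for each $\sigma$ a further
copy $c_0[b,y(\sigma,\tau)]$ of $S$, called a \emph{recursive call}.
\end{itemize}
The content used in $c[b]$ is chosen arbitrarily, and may depend on $c$.
We fix these choices. Boxes are finitely nested, so an infinite branch of
the tree eventually consists of recursive calls of a single Y-box.

\subsubsection{Positions}
The only \emph{stack} of an atom is $\epsilon$. The stacks of $A\otimes B$
and $A\parr B$ are $l.s$ and $r.s'$, for stacks $s$ of $A$ and $s'$ of $B$.
Those of $!A$ and $?A$ are $\sigma.\delta$ and $\sigma.s$, for $s$ a stack
of $A$. A stack ending in $\delta$ points to a modality and is a
\emph{request}. Any other stack points to an atom and is \emph{atomic}.
Its direction is that of the symbol it points to. We let $w$ range over
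stacks and $\delta$.

The \emph{positions located in} a copy $c$ of $S$ are the triples
$(e,s,c)$, with $e$ an edge of $S$ and $s$ a stack of its type. They
inherit the terminology of their stacks. If $c$ is not the root, one more
position is located in it: its \emph{key} $\kappa_c$. For exponential
boxes we also write $\kappa_c=(a,\delta,c)$. The \emph{extent} $Z(c)$ is
the set of positions located in $c$ or in a descendant of $c$.

The \emph{justifiers} of $(e,s,c)$ are $\kappa_c$, if it exists, and the
requests $(e,u.\sigma.\delta,c)$ such that $s=u.\sigma.w$ with
$w\neq\delta$. Keys have no justifiers.

\subsubsection{Links}
Table~\ref{links} links the positions on the two sides of a node or door.
In each link, exactly one position heads towards that node or door. It is
the \emph{predecessor} of the other, which is its \emph{successor}. A
position has at most one of each. A key has a predecessor and no successor.

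\begin{table}[t]
\[
\begin{array}{ll}
\mathsf{ax},\mathsf{cut} & (e,s)\sim(f,s)\\
\text{sync} & (e_i,s)\sim(f_i,s)\\
\otimes,\parr & (e_1,s)\sim(f,l.s),\quad (e_2,s)\sim(f,r.s)\\
?d & (e,s)\sim(f,*.s)\\
?c & (e_1,\sigma.w)\sim(f,l(\sigma).w)\\
   & (e_2,\sigma.w)\sim(f,r(\sigma).w)\\[3pt]
\bot\text{, principal} & \kappa_{c[b]}\sim(f,\epsilon,c)\\
\bot\text{, auxiliary} & (e,s,c[b])\sim(f,s,c)\\
!,Y\text{, principal} & (a,w,c[b,\sigma])\sim(f,\sigma.w,c)\\
!,Y\text{, auxiliary} &
  (e,\sigma.w,c[b,\tau])\sim(f,\lceil\tau,\sigma\rceil.w,c)\\
Y\text{, recursion} &
  (a,w,c[b,y(\sigma,\tau)])\sim(z,\sigma.w,c[b,\tau])
\end{array}
\]
\caption{Links. In the first group the copy is unchanged; $e,f$ are the
two edges of an axiom or cut, and otherwise $e$ is a premiss and $f$ a
conclusion. In the second, $f$ is a conclusion of the box $b$, and $e$ is
the matching conclusion of its content.}\label{links}
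\end{table}

A position other than a key has a link at each end of its edge, with three
exceptions.
\begin{itemize}
\item Positions on a conclusion of $R$ have no lower link. They are
\emph{inputs} if upward and \emph{outputs} if downward.
\item \emph{Internal sources} have no upper link. These are
$(f,\epsilon,c)$ on the conclusion of a $\one$ node, and $(f,*.\delta,c)$
on the conclusion of a $?d$ node.
\item \emph{Mismatches} have no upper link. These are the positions
$(f,\sigma.w,c)$ where $f$ is the conclusion of a $?w$, $?d$ or $?c$ node,
or an auxiliary conclusion of an exponential box, and $\sigma$ does not
have a form provided for by the table.
\end{itemize}

\subsubsection{Transitions}
Fix a finite set $E$ of signatures, with which the environment calls each
$!$; in~\cite{DFVY15}, $E=\{*\}$. An input is \emph{admissible} if all the
signatures which its stack assigns to occurrences of $!$ belong to $E$.
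The \emph{sources} are the internal sources and the admissible inputs. A
position is \emph{producible} if it is a source or has a predecessor.

The \emph{prerequisites} $p$ of a position $q$, written $p\prec q$, are:
\begin{enumerate}
\item[(P1)] its predecessor, if any;
\item[(P2)] if the link from the predecessor crosses a sync node, all
positions on the premisses of that node in the same copy;
\item[(P3)] if that link crosses an auxiliary door of a $\bot$-box,
between $c$ and $c[b]$, the key $\kappa_{c[b]}$;
\item[(P4)] if $q$ is an internal source, the key of its copy, if any;
\item[(P5)] if $q$ is an admissible input, its downward justifiers.
\end{enumerate}
The links in (P2) and (P3) are \emph{guarded}. Rule (P5) is the new one.

A \emph{state} is the finite set of positions visited so far. The initial
state consists of the admissible inputs without prerequisites. An
unvisited position is \emph{enabled} if it is producible and its
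prerequisites are visited. A \emph{transition} visits an enabled position;
in case (P2), it visits all positions on the conclusions of the node in
that copy. A \emph{run} is a maximal sequence of transitions from the
initial state. It is \emph{fair} if every enabled position is eventually
visited. Terminating runs are fair, and so are runs which serve enabled
positions in the order of their enabling.

A \emph{subtree} is a set $K$ of copies containing the root and closed
under ancestors. Let $W_K$ be the least set which contains a producible
position located in $K$ whenever it contains its prerequisites. We write
$W$ when $K$ is the whole tree. Every run stays within $W$, and every fair
run visits exactly $W$. A copy is \emph{opened} if it is the root or its
key is in $W$.

\subsubsection{Tokens}
Each source in $W$ launches a \emph{token}, whose \emph{trajectory}
consists of the source and its iterated successors. Predecessors are
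unique and sources have none, so trajectories are disjoint and have no
repetitions. A token is \emph{delivered} when it reaches a key or an
output. A state is \emph{final} if all tokens launched so far are
delivered.

\begin{definition}
The \emph{past} of a token is the closure of its trajectory under
prerequisites. An \emph{infinite recursion} is an infinite branch of
opened copies. A token \emph{depends} on it if its past meets $Z(c)$ for
every $c$ on the branch.
\end{definition}

\subsubsection{Basic Properties}
A token may overtake the request which justifies it. The next lemma, proved
in Appendix~\ref{appA}, says that the request can always catch up. Call a
position other than a key \emph{$K$-live} if it belongs to $W_K$, or if it
is atomic and its justifiers belong to $W_K$. In both cases it is located
in $K$.

\begin{lemma}[Justification]\label{just}
Let $K$ be a subtree.
\begin{enumerate}
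\item $W_K$ is closed under justifiers. If $Z(c)$ meets $W_K$ and $c$ is
not the root, then $\kappa_c\in W_K$.
\item No $K$-live position is a mismatch.
\item Let $p$ be $K$-live and linked to a position $q$ which is located in
$K$ and is not a key. If the link is as in (P3), assume that the key
guarding it is in $W_K$. Then the justifiers of $q$ are in $W_K$.
\end{enumerate}
\end{lemma}

\begin{remark}\label{same}
If $E=\{*\}$ and the conclusions contain no $?$, this is the machine
of~\cite{DFVY15}. Copies stand for box stacks, and keys for stable
positions. Each token sits at the last visited position of its trajectory.
Rules (P4), (P3), (P2) are conditions (i), (ii), (iii) of that paper. Three
differences of presentation have no effect.

First, (P3) also guards exits. But the first visited position of $Z(c[b])$
must be $\kappa_{c[b]}$, since every other producible position there has a
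prerequisite there. Second, we separate signatures from names. By
Lemma~\ref{just}(2), every undelivered token has a successor in our
syntax, so no move is lost. Third, final positions in~\cite{DFVY15} carry
only the signature $*$. So do our visited outputs, whose justifiers are
admissible inputs by Lemma~\ref{just}(1).
\end{remark}

\subsection{The Interplay of Correctness and Causality}
From now on $R$ is an oriented net. Correctness is used only through the
following result.

\begin{proposition}[Acyclicity and Finiteness]\label{core}
The relation $\prec$ has no cycle. If a subtree $K$ has no infinite
branch, then $W_K$ is finite.
\end{proposition}

The second claim is not an instance of K\"onig's lemma, because a copy
can have infinitely many children. Both claims are proved by one argument,
in Appendix~\ref{appB}. A counterexample induces directions on the edges
of each copy. By correctness, a copy held responsible for it must have a
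child which is responsible too, and we obtain an infinite branch.

We now localize this result. Let $Q$ be a nonempty set of positions closed
under prerequisites. Let $K(Q)$ be the set of opened copies whose extent
meets $Q$. It is a subtree by Lemma~\ref{just}(1).

\begin{lemma}[Progress]\label{progress}
Suppose that $K=K(Q)$ has no infinite branch. Then:
\begin{enumerate}
\item $Q\cap W$ is contained in $W_K$, and is finite;
\item every atomic $K$-live position in $Q$ belongs to $W$;
\item if $p\in W$ has a successor $q\in Q$, then $q\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A position of $Q\cap W$ is located in $K$ by Lemma~\ref{just}(1), and
its prerequisites lie in $Q\cap W$. The inclusion follows by induction on
the generation of $W$, and finiteness by Proposition~\ref{core}.

For the other items, define the \emph{triggers} of a guarded link. In case
(P2) they are the positions on the premisses of the sync node. In case (P3)
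the only trigger is the predecessor $(f,\epsilon,c)$ of the key. Suppose
that the link leads to $q\in Q$ and that one of its ends is $K$-live. The
triggers are then atomic, belong to $Q$, and precede $q$ in the transitive
closure $\prec^+$. They are $K$-live, since their only possible justifier
is the key of their copy, which is in $W_K$ by Lemma~\ref{just}(1). If they
belong to $W$, then the prerequisites of $q$ given by (P2) or (P3) belong
to $W$, and hence to $W_K$.

(2) There are finitely many atomic $K$-live positions, as their copies and
signatures are read from justifiers in the finite set $W_K$. Since $\prec$
is acyclic, if the claim fails there is a $\prec^+$-minimal counterexample
$q$.

If $q$ is an input, its upward justifiers are inputs in $W_K$, so they are
admissible, and so is $q$. The prerequisites of a source are among its
justifiers. Thus $q$ is neither an input nor an internal source, for it
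would be in $W$. It is not a mismatch either. So it has a predecessor $p$,
which is atomic and belongs to $Q$.

If the link is guarded, its triggers are in $W$ by minimality, so the
prerequisites given by (P2) or (P3) are in $W_K$. Apply
Lemma~\ref{just}(3) from $q$ to $p$, first for the whole tree. It shows
that the copy of $p$ is opened, and so belongs to $K$. Apply it again for
$K$: it shows that $p$ is $K$-live. By minimality $p\in W$. Hence
$q\in W$, a contradiction.

(3) Here $p\in Q\cap W$ is $K$-live. The triggers of the link, if any, are
in $W$ by (2). So all prerequisites of $q$ are in $W$.
\end{proof}

\begin{theorem}[Deadlock-Freeness of Open and Infinite Runs]\label{main}
Let $R$ be an oriented net with arbitrary conclusions.
\begin{enumerate}
\item There is no circular waiting: $\prec$ is acyclic.
\item In a fair run, a token is delivered if and only if it does not
depend on an infinite recursion.
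\item If there is an infinite recursion, all runs are infinite. Otherwise
all runs terminate in a final state.
\end{enumerate}
In particular, every terminating run ends in a final state, and all runs
terminate if $R$ has no Y-box.
\end{theorem}
\begin{proof}
Item 1 is part of Proposition~\ref{core}. For item 2, let $Q$ be the past
of the token. If the token is delivered, all of $Q$ has been visited by
that time. So $Q$ is finite, and meets only finitely many extents.

Conversely, suppose that the token depends on no infinite recursion. Then
$K(Q)$ has no infinite branch. By Lemma~\ref{progress}(3) the whole
trajectory lies in $Q\cap W$, which is finite. Its last position has no
successor and is not a mismatch, so it is a key or an output. A fair run
reaches it.

For item 3, an infinite recursion makes $W$ infinite, while a terminating
run would visit all of $W$. If there is none, Lemma~\ref{progress}(1), with
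$Q$ the set of all positions, shows that $W$ is finite. Every run then
terminates, and all its tokens are delivered by item 2.
\end{proof}

By Remark~\ref{same}, Theorem~13 of~\cite{DFVY15} is a special case.

\section{Beyond the Machine: Programs and Rewriting}
\subsection{Memories and Open Programs}
In the register machines of~\cite{DFVY15}, and in their probabilistic and
quantum variants~\cite{DFVY17}, a memory is updated at sync nodes and
tested at $\bot$-boxes. As long as these operations are defined, the memory
affects the tokens only by selecting a content, at most once for each
$\bot$-box in each copy. Forgetting the memory thus turns an execution into
a run, for some choice of the copies $c[b]$. These choices were arbitrary,
so Theorem~\ref{main} applies to each execution. With rule (P5), and with
each atomic input given a memory address, it covers the translations of all
\textsf{PCF} typing judgements, both call-by-name and call-by-value.

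\subsection{Surface Reduction}
We use one published fact~\cite[Lemma~12(1)]{DFVY15}: if the conclusions of
a \SMEYLL{} net contain none of $\bot,!,?$, and a run of its machine
terminates, then the net has no infinite surface reduction sequence. Its
proof counts stable tokens.

\begin{corollary}\label{surface}
Surface reduction terminates on every \SMEYLL{} net $R$ without Y-boxes.
\end{corollary}
\begin{proof}
Substitute $1$ for all propositional variables; this preserves reduction
steps. For each variable-free formula $B$ we build a net $N_B$ whose only
conclusion is $B$. For $1$ use a $\one$ node, and for $?A$ a weakening. For
$!A$ put $N_A$ in a $!$-box. For $\otimes$ and $\parr$, join two disjoint
nets by that node. For $\bot$, put a weakening $?1$ in a $\bot$-box, and
put this in a Y-box with conclusion $!\bot$. Then cut it against the
dereliction of the edge $1$ of an axiom $1,\bot$.

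Cut each conclusion $A$ of $R$ against $N_{A^\perp}$, and add a separate
$\one$ node. This creates no switching cycle, so we get a net $R'$ with
conclusion $1$. In each of its Y-boxes, the predecessor of a request on $z$
lies on a weakening, and is a mismatch. Hence no recursive call is opened,
and the machine of $R'$ terminates by Theorem~\ref{main}. So $R'$ has no
infinite reduction sequence. Every reduction sequence of $R$ can be
performed inside $R'$.
\end{proof}

\section{Conclusions}
In an oriented net, the only thing which can keep a token from its
destination is an infinite recursion in its own past. This can be read off
the correctness criterion, without normalizing the net.

Two questions remain. The oriented criterion is sufficient but not
necessary, since it also constrains boxes which are never opened. One may
ask how much is gained by looking inside a box, instead of treating it as a
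single node. Also, our finiteness argument gives no explicit bound on the
time a token waits, and a quantitative version would be of interest.

\appendices
\section{Proof of Lemma~\ref{just}}\label{appA}
Let $G$ be the least set which contains a producible position located in
$K$ whenever it contains its prerequisites \emph{and its justifiers}. Then
$G\subseteq W_K$, and $G$ is closed under prerequisites and justifiers. We
prove the three items with $G$ in place of $W_K$, also in the definition of
liveness. We then show that $G=W_K$.

\emph{Item 1.} If $G$ contains a position located in a copy other than the
root, it contains the key of that copy. It then contains the predecessor of
the key, which is located in the parent copy. Iterate.

\emph{Item 2.} If $(f,\sigma.w,c)$ is live, then $(f,\sigma.\delta,c)\in G$.
If the former is a mismatch, the latter is a downward mismatch, which is
not producible.

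\emph{Item 3.} We first show that the key of the copy of $q$, if any, is in
$G$. If this copy is the copy of $p$ or one of its ancestors, use item 1.
Otherwise, going from $p$ to $q$ enters a copy $c'$ in one of three ways.
\begin{itemize}
\item Through a door of a $\bot$-box. Then $\kappa_{c'}\in G$ by
hypothesis.
\item Through an exponential principal link or a recursion link. Then
$p=(g,\sigma.w,c)$ with $w\neq\delta$, as $q$ is not a key. The justifier
$(g,\sigma.\delta,c)\in G$ is the only prerequisite of $\kappa_{c'}$. Since
$c'\in K$, this key is in $G$.
\item Through an exponential auxiliary link. Then
$p=(f,\lceil\tau,\sigma\rceil.w,c)$, and
$(f,\lceil\tau,\sigma\rceil.\delta,c)\in G$. The predecessor of this
request is in $G$ and is located in $c'$. Use item 1.
\end{itemize}
Next we treat the requests $j$ which justify $q$, by increasing length. The
justifiers of $j$ are thus already in $G$. Table~\ref{links} leaves three
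cases.
\begin{itemize}
\item The link crosses a $?d$ node, and $j$ is the internal source of that
node. Its only possible prerequisite is the key just treated, so $j\in G$.
\item The link is an exponential principal link or a recursion link,
$p=(a,s,c')$, and $j$ is the predecessor of $\kappa_{c'}$. This key is in
$G$, hence so is $j$.
\item The same row of the table links $j$ to a justifier $j'\in G$ of $p$.
If $j$ is the predecessor of $j'$, then $j\in G$. Otherwise the
prerequisites of $j$ are $j'$ and possibly the key in (P3), because requests
never lie on positive edges. Again $j\in G$.
\end{itemize}

\emph{Equality.} Let $q$ be producible and located in $K$, with its
prerequisites in $G$. It suffices to show that its justifiers are in $G$.
This is clear for keys and internal sources. For any other position with a
predecessor, it is item 3. If $q$ is an admissible input, its downward
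justifiers are prerequisites. Each upward justifier is an admissible input,
whose own prerequisites and justifiers are shorter justifiers of $q$. So it
lies in $G$ by induction on length. \qed

\section{Proof of Proposition~\ref{core}}\label{appB}
\subsection{Flows}
We use three values $\down,0,\up$. Negation exchanges $\down$ and $\up$ and
fixes $0$. The $\otimes$ of a family of values is $\down$ if some member is
$\down$; otherwise it is $\up$ if some member is $\up$; otherwise it is
$0$. The $\parr$ of a family is dual, giving priority to $\up$.

Let $\varphi$ assign values to the edges of a structure, boxes being single
nodes. At a node, the \emph{outgoing} edges are the conclusions of value
$\down$ and the premisses of value $\up$. The \emph{incoming} edges are the
conclusions of value $\up$ and the premisses of value $\down$. We call
$\varphi$ a \emph{flow} if:
\begin{enumerate}
\item[(F1)] the type of an edge of value $d\ne0$ contains a symbol of
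direction $d$;
\item[(F2)] at a $\parr$ or $?c$ node,
$\varphi(f)=\varphi(e_1)\parr\varphi(e_2)$;
\item[(F3)] any other node with an outgoing edge has an incoming edge.
\end{enumerate}

\begin{lemma}\label{flow}
A nonzero flow on an oriented net gives the value $\up$ to some conclusion.
\end{lemma}
\begin{proof}
Suppose not. Then every edge of nonzero value is outgoing at some node. For
each node $v$ with an outgoing edge, choose an incoming edge $i(v)$. At a
$\parr$ or $?c$ node, choose the conclusion if it has value $\up$.
Otherwise, by (F2), the only outgoing edge is the conclusion, and some
premiss has value $\down$; choose that premiss.

Send $v$ to the node at which $i(v)$ is outgoing. This map on a finite
nonempty set has a cycle. The chosen edges along it form a simple cycle, on
which each edge is travelled in the direction of its value. At each $\parr$
or $?c$ node, it uses the conclusion. By (F1) it is an oriented cycle, a
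contradiction.
\end{proof}

\subsection{Values}
Suppose that Proposition~\ref{core} fails. We treat two cases together.
\begin{itemize}
\item[(C)] $D$ is the set of positions on a cycle of $\prec$, and
\emph{large} means nonempty.
\item[(I)] $D=W_K$ is infinite, $K$ has no infinite branch, and
\emph{large} means infinite.
\end{itemize}
A set of positions is \emph{heavy} if its intersection with $D$ is large.
Thus a single key is heavy only in case (C), when it belongs to $D$. A
finite union is large if and only if one of its members is.

The set $D$ contains no mismatch. In case (I) this is Lemma~\ref{just}(2).
In case (C), a downward mismatch has no prerequisite, and an upward one is
a prerequisite of nothing.

A link is \emph{faithful} if both or neither of its ends lie in $D$. By
(P1)--(P5), the following links are faithful:
\begin{itemize}
\item in case (C), unguarded links, and links as in (P3) whose key is not
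in $D$ (each member of a cycle has a prerequisite on it, and is a
prerequisite of a member);
\item in case (I), unguarded links with both ends located in $K$, and links
as in (P3) whose key is in $D$.
\end{itemize}

For a set $U$ of stacks of $A$, let $U_x$ be the set of stacks $s$ with
$x.s\in U$. A signature $\sigma$ is \emph{masked} in $U$ if we are in case
(C) and $\sigma.\delta\in U$. Define $\val_A(U)$ by induction on $A$.
\begin{itemize}
\item For an atom, it is the direction of the atom if $U$ is large, and $0$
otherwise.
\item $\val_{A\otimes B}(U)=\val_A(U_l)\otimes\val_B(U_r)$, and likewise
for $\parr$.
\item For $!A$ (resp.\ $?A$), it is the $\otimes$ (resp.\ the $\parr$) of
the values $\val_A(U_\sigma)$, for all unmasked $\sigma$, and of one extra
value. The extra value is the direction of the modality if
$\{\sigma\mid\sigma.\delta\in U\}$ is large, and $0$ otherwise.
\end{itemize}
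Three facts follow by induction on $A$.
\begin{enumerate}
\item[(V1)] $\val_{A^\perp}(U)$ is the negation of $\val_A(U)$.
\item[(V2)] Let $\val_A(U)=d\neq0$. In case (C), $U$ contains a stack of
direction $d$ none of whose justifying requests is in $U$. In case (I), it
contains infinitely many requests $u.\sigma.\delta$ of direction $d$, with
the same $u$. In particular $U$ is large.
\item[(V3)] If $U$ is large, then $\val_A(U)\ne0$, provided in case (I) that
$U$ is closed under justifying requests.
\end{enumerate}
For (V3) at a modality, suppose that the extra value is $0$. Then nothing
is masked, and some $U_\sigma$ is large. Indeed, in case (I) the closure
hypothesis leaves only finitely many nonempty $U_\sigma$.

For an edge $e$ of type $A$ in a copy $c$, put
\[
\varphi_c(e)=\val_A(\{s\mid(e,s,c)\in D\}),
\]
where $s$ ranges over stacks, so that keys are not counted. By
Lemma~\ref{just}(1), fact (V3) applies to these sets.

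\subsection{Descent}
Call a copy $c$ \emph{responsible} if:
\begin{enumerate}
\item[(R1)] $Z(c)$ is heavy, and the key of $c$, if any, is not;
\item[(R2)] no conclusion of $c$, except possibly $z$, has value $\up$;
\item[(R3)] if $c=c_0[b,\tau]$, no auxiliary conclusion of $b$ has value
$\up$ in $c_0$.
\end{enumerate}
The root is responsible. Only (R2) needs checking, and it follows from
(V2). In case (C), an input in $D$ has a prerequisite in $D$, which is one
of its justifiers. In case (I), an input $u.\sigma.\delta$ in $D$ has
$\sigma$ in the finite set $E$.

\begin{lemma}\label{descent}
Every responsible copy has a responsible child.
\end{lemma}
\begin{proof}
Suppose that $c$ is responsible and none of its children is. In case (I),
$c\in K$ by (R1).

\emph{Step 1: exponential children.} A \emph{gate} $g$ of $c$ is either the
principal conclusion of an exponential box $b$ in $c$, or the edge $z$ when
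$c$ is a copy of the content of a Y-box $b$. Let $d$ be the direction of
the requests $(g,\sigma.\delta,c)$. Thus $d=\up$ in the first situation and
$d=\down$ in the second. Let $c^\sigma$ be the child whose key is the
successor of that request. We claim:
\begin{quote}
If no auxiliary conclusion of $b$ has value $\up$, in the copy containing
$b$, then $\varphi_c(g)\in\{0,d\}$. If moreover
$\bigcup_\sigma Z(c^\sigma)$ is heavy, then $\varphi_c(g)=d$.
\end{quote}

First let $c^\sigma=c_0[b,\tau]$ satisfy (R1). Its auxiliary links are
faithful. If one of its auxiliary conclusions had value $\up$, this would
come from an unmasked signature $\sigma'$. Then
$\lceil\tau,\sigma'\rceil$ would be unmasked and contribute $\up$ on the
matching conclusion of $b$, which is excluded. Since $c^\sigma$ satisfies
(R3) and is not responsible, it follows that $\varphi_{c^\sigma}(a)=\up$.

Now let $U=\{s\mid(g,s,c)\in D\}$, and let $\sigma$ be unmasked. Then the
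key of $c^\sigma$ is not heavy. If we are in case (I) and
$c^\sigma\notin K$, no member of $D$ has its predecessor in $c^\sigma$. So
all stacks of $U_\sigma$ have direction $d$, and its value is $0$ or $d$ by
(V2). Otherwise the links between $g$ and $c^\sigma$ are faithful. The
value of $U_\sigma$ is then $d$ if $Z(c^\sigma)$ is heavy, by the previous
paragraph and (V1), and it is $0$ if not. This proves
$\varphi_c(g)\in\{0,d\}$.

Suppose that the union is heavy. If some $c^\sigma$ satisfies (R1), it
contributes $d$. If none does, the keys of the $c^\sigma$ form a heavy set.
This is clear in case (C). In case (I), infinitely many $Z(c^\sigma)$ meet
$D$, and Lemma~\ref{just}(1) applies. The predecessors of the keys in $D$
are in $D$, so the extra value is $d$. The claim is proved.

\emph{Step 2: boxes.} The \emph{inside} of a box $b$ in $c$ is $Z(c[b])$
or $\bigcup_\sigma Z(c[b,\sigma])$, according to its kind. We show that if
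the inside is heavy, some conclusion of $b$ has value $\up$. For
exponential boxes this is Step 1.

Let $b$ be a $\bot$-box. If $\kappa_{c[b]}$ is heavy, its predecessor is in
$D$, and the principal conclusion has value $\up$. Otherwise $c[b]$
satisfies (R1), so one of its conclusions has value $\up$. The auxiliary
links are faithful: in case (C) the key is not in $D$, and in case (I) it
is, by Lemma~\ref{just}(1). So the matching conclusion of $b$ has value
$\up$.

\emph{Step 3: $\varphi_c$ is a flow.} Condition (F1) follows from (V2). The
unguarded links within $c$ are faithful, and $D$ contains no mismatch. We
go through the nodes.
\begin{itemize}
\item At an axiom or cut, the two values are opposite by (V1).
\item At $\parr$, (F2) holds by definition. At $?c$, the stacks on the
conclusion are the disjoint union of those on the premisses, up to renaming
the first signature. This gives (F2).
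\item At $\otimes$, if the conclusion has value $\down$, so does a premiss.
If a premiss has value $\up$, then the conclusion has value $\up$ or the
other premiss has value $\down$.
\item An internal source of $c$ contributes nothing. In case (C) it is not
in $D$, having no prerequisite there by (R1). In case (I) a singleton is
not large. So the conclusion of $\one$ has value $0$, and the two edges of
$?d$ have equal values. The conclusion of $?w$ has value $0$.
\item At a sync node, all values are $0$ in case (I). In case (C) they are
$0$ or $\down$. A member of $D$ on a conclusion has a prerequisite in $D$
on a premiss, which therefore has value $\down$.
\item Suppose that a conclusion of a box has value $\down$. By (V2) it
carries a large set of downward positions of $D$. In case (C), one of them
has a prerequisite in $D$, which lies in the inside of the box. In case
(I), their predecessors are distinct members of $D$ in the inside. So the
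inside is heavy, and Step 2 gives an incoming edge.
\end{itemize}

\emph{Step 4: contradiction.} The heavy set $Z(c)$ is a finite union of the
key of $c$, the positions on each edge of $c$, the inside of each box, and
the union of the extents of the recursive calls of $c$. The key is not
heavy, so one of the other sets is. It gives an edge of nonzero value: by
(V3), by Step 2, or by Step 1 for $z$, respectively. Step 1 applies to $z$
because of (R3).

By Lemma~\ref{flow}, some conclusion of $c$ has value $\up$. By (R2) it must
be $z$. But Step 1 gives $\varphi_c(z)\in\{0,\down\}$.
\end{proof}

Starting from the root, Lemma~\ref{descent} yields an infinite branch of
copies whose extents all meet $D$. In case (C) this is impossible, because
$D$ is finite and each position lies in finitely many extents. In case (I)
the branch lies in $K$, which has no infinite branch. This proves
Proposition~\ref{core}. \qed

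\end{document}
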